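\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\newcommand{\fu}{\mathfrak u}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\one}{\mathbf 1}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

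\title{A short proof of Poisson statistics and localization\\
at the edge of sparse Erd\H{o}s--R\'enyi graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alt, Ducatez and Knowles proved that for $(\log\log N)^4\ll d\lesssim\log N$ the
extreme eigenvalues of the Erd\H{o}s--R\'enyi graph $\G(N,d/N)$ are asymptotically
Poisson, with exponentially localized eigenvectors. We give a short proof of both
statements. It works for all $d\ge1$ up to the critical threshold, and it covers more
eigenvalues. Pruning is replaced by an identity for nonbacktracking walks, and the
three-scale rigidity argument by Cram\'er's theorem for a sum of independent Green
functions of trees.
\end{abstract}

\section{Introduction}

\subsection{Overview}

We study the top of the spectrum of the Erd\H{o}s--R\'enyi graph $\G$ on
$[N]=\{1,\dots,N\}$, whose edges are present independently with probability $p=d/N$.
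Let $A$ be its adjacency matrix and $H=A/\sqrt d$. For $d\lesssim\log N$, vertices of
unusually large degree can create eigenvalues of $H$ outside the bulk $[-2,2]$. Their
size to leading order was found in \cite{KS} for the largest eigenvalue, in
\cite{BBK19} for $d\ll\log N$, and in \cite{ADK19,TY} for $d\asymp\log N$. The
threshold for their existence is $d=b_*\log N$, where $b_*=1/(\log4-1)$.

Alt, Ducatez and Knowles \cite{ADK} determined the fluctuations of these eigenvalues
and proved that their eigenvectors are localized. They approximate each extreme
eigenvalue, to within less than the eigenvalue spacing, by an explicit function of the
sizes of two spheres around a vertex. This requires rigidity estimates at three levels
of precision, an approximate tridiagonalization in a specially built basis, a pruning
of the graph with separate arguments for large and small $d$, and an expansion of the
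one extreme eigenvalue that belongs to no vertex. Hiesmayr and McKenzie \cite{HM}
adapted this framework to $(\log N)^{-1/9}\le d\le(\log N)^{1/40}$. Localization was
later extended deeper into the spectrum for $d\gg\sqrt{\log N}\log\log N$ \cite{ADK24},
and to inhomogeneous graphs \cite{BK}. All of these works use pruning.

The proof given here needs none of these four ingredients. It has three parts: a
spectral gap for the graph with its highest-degree vertices removed, a comparison of
$A$ with the trees around those vertices, and a central limit theorem on a
Galton--Watson tree.

We use no result from \cite{ADK} or its companion papers. From random matrix theory we
quote only the bound of Benaych-Georges, Bordenave and Knowles \cite{BBK} on the
nonbacktracking spectral radius, together with the Ihara--Bass formula. Both are stated
in Appendix~\ref{app:IB}, and both are also inputs of \cite{ADK}. Everything else that
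we quote is textbook material, such as the Berry--Esseen theorem. The origins of the
individual ideas are given in Section~\ref{sec:overview}.

\paragraph{Conventions.}
The positive constants $c,C$, and those implicit in $O(\cdot)$, $\lesssim$ and
$\asymp$, depend at most on the exponent $\xi$ below. We take $N$ large and write
$X\ll Y$ for $X=o(Y)$. \emph{With high probability} means with probability $1-o(1)$.
Eigenvalues are counted with multiplicity.

\subsection{Results}

We keep the normalization of \cite{ADK}. Throughout, $\xi\in(0,1/40)$ is a constant and
\begin{equation}\label{eq:d}
1\le d\le\bigl(b_*-(\log N)^{-\xi}\bigr)\log N .
\end{equation}
Let $\fu>2$ solve $f(\fu)=(\log N)/d$, where
$f(u)=u\log u-(u-1)+\frac1d\log\sqrt{2\pi du}$. With $\mathfrak d=1+1/d$, set
\[
\tau=\frac{2(\fu-1)^{5/2}}{\fu^{1/2}(\fu-2)},\qquad
\theta=\frac{\fu-1}{\fu^{1/2}},\qquad
\sigma=\sqrt{\mathfrak d}\,\Lambda(\fu/\mathfrak d,1/\mathfrak d),
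\]
where
$\Lambda(\alpha,\beta)=\alpha\bigl(\alpha-\frac\beta2(\alpha+\beta)
+\frac\beta2\sqrt{(\alpha+\beta)^2-4\alpha}\,\bigr)^{-1/2}$.
Write $E_t=[t,\infty)$, and let $G(t)$ be the standard Gaussian measure of $E_t$.

\begin{definition}[Eigenvalue process and reference process]
Let $\Phi=\sum_{\lambda\in\spec(H)}\delta_{d\tau(\lambda-\sigma)}$, and let $\Psi$ be
the Poisson process on $\mathbb R$ whose intensity $\rho$ is given by
\begin{equation}\label{eq:rho}
\rho(E_t)=\sum_{n\in\mathbb Z}\fu^{d\fu-n}\,G\bigl(t+\theta(d\fu-n)\bigr).
\end{equation}
\end{definition}

Given $\cK>0$, define $\kappa$ by $\rho(E_{-\kappa})=\cK$. Point processes are compared
on $E_{-\kappa}$ through
\[
\mathcal D_\kappa(\Phi,\Psi)=\sum_{n\ge1}2^{-n}
\sup_{t_1,\dots,t_n\ge-\kappa}\ \sup_{k_1,\dots,k_n\in\mathbb N}
\Bigl|\P\bigl(\Phi(E_{t_i})\ge k_i\ \forall i\bigr)
-\P\bigl(\Psi(E_{t_i})\ge k_i\ \forall i\bigr)\Bigr| .
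\]

\begin{theorem}[Poisson statistics]\label{thm:poisson}
Assume \eqref{eq:d} and let $\cK\le(\log N)^{1/2-5\xi}$. There is an eigenvalue $\nu$
of $H$ such that $\mathcal D_\kappa(\Phi-\delta_{d\tau(\nu-\sigma)},\Psi)\to0$ as
$N\to\infty$.
\end{theorem}

Let $B_i(x)$ and $S_i(x)$ be the ball and the sphere of radius $i$ around $x$ in $\G$.

\begin{theorem}[Localization]\label{thm:loc}
Assume \eqref{eq:d}. The following holds with high probability. If $\bw$ is a
normalized eigenvector for one of the $(\log N)^{1/4-3\xi}$ largest eigenvalues of $H$
other than $\nu$, then there is a vertex $x$ such that, for all $i\ge0$,
\[
\|\bw|_{B_i(x)^c}\|\lesssim\frac{q^i}{\sqrt{1-q}}+\ee^{-(\log N)^c},
\qquad q=\frac{2+Cd^{-1/2}}{\sigma}<1 .
\]
\end{theorem}

\begin{remark}[Comparison with \cite{ADK}]
These statements contain the two main theorems of \cite{ADK}, Theorems 1.3 and 1.7.
There, $d\ge(\log\log N)^\zeta$ with $\zeta>4$ and $\cK=d^{1/2-2/\zeta-16\xi}$.
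Localization is shown there for $\sqrt\cK$ eigenvectors, with the bound
$q^i(1-q)^{-2}+(d\fu)^{-8}$ and with $d^{-1/3}$ in place of $d^{-1/2}$. The paper
\cite{ADK} also contains supplementary results, such as the location of $\nu$ and the
formula for the eigenvalues in terms of $|S_1(x)|$ and $|S_2(x)|$. We neither need nor
reprove these.
\end{remark}

Section~\ref{sec:basic} fixes the parameters and outlines the argument.
Sections~\ref{sec:block} and \ref{sec:gap} reduce the problem to trees, which are
analysed in Section~\ref{sec:intensity}. The theorems are proved in
Sections~\ref{sec:poisson} and \ref{sec:loc}. Section~\ref{sec:graph} supplies the
required facts about small subgraphs of $\G$.

\section{Basic definitions and overview of proof}\label{sec:basic}

\subsection{Basic definitions}

From now on we work with $A$. Its eigenvalues are rescaled by
$R(\lambda)=\sqrt d\,\tau(\lambda-\sqrt d\,\sigma)$. We write $D_x$ for the degree of
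$x$, $D$ for the diagonal matrix of degrees, $\one_x$ for the standard basis vectors,
and $\one$ for their sum. The $j$th largest eigenvalue of a symmetric matrix $M$ is
$\lambda_j(M)$, and $\cP_d$ is a Poisson variable of mean $d$.

Our large parameter is the typical maximal degree $L$. We set
\begin{gather*}
L=d\fu,\qquad \gamma=1-2/\fu,\qquad \eps=L^{-1/10},\qquad r=\lceil L^{1/20}\rceil,\\
L_0=L-\eps(L-d),\qquad d_+=\lfloor d+2\sqrt\eps\,(L-d)\rfloor .
\end{gather*}
With $h(a)=(1+a)\log(1+a)-a$, the equation for $\fu$ reads
$\ee^{-dh(\fu-1)}=\sqrt{2\pi L}/N$. By \eqref{eq:d} we have
$\log N-df(2)\gtrsim(\log N)^{1-\xi}$, and $f'\lesssim1$ on $[2,3]$. Moreover
$dh(\fu-1)\asymp L\log\fu$. Hence
\begin{equation}\label{eq:sizes}
L\lesssim\log N\lesssim L\log L,\qquad
\gamma\gtrsim(\log N)^{-\xi}\ge L^{-1/40+c}.
\end{equation}
A quantity is \emph{negligible} if it is $O(\ee^{-L^c})$. By \eqref{eq:sizes}, both
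$(1-\gamma^2/2)^{r/4}$ and $(2L)^rN^{-\eps}$ are negligible.

We parametrize spectral values by
\[
\chi(u)=\frac u{\sqrt{u-d}}=s+\frac ds,\quad\text{where } s=\sqrt{u-d},
\qquad\text{and set}\quad \lambda_-=\chi(L-\eps L/4).
\]
Note that $L-2d=\gamma L$. For $|u-L|\le\eps L$ we therefore have
\begin{equation}\label{eq:chi}
\chi'(u)=\chi'(L)\Bigl(1+O\Bigl(\frac{|u-L|}{\gamma L}\Bigr)\Bigr),\qquad
\chi'(L)=\frac{L-2d}{2(L-d)^{3/2}}=\frac\theta{\sqrt d\,\tau}\asymp\frac\gamma{\sqrt L}.
\end{equation}
Since $2d/L=1-\gamma$, $4d/\chi(L)^2=1-\gamma^2$ and $\sqrt\eps\ll\gamma^2$, the same
$u$ satisfy
\begin{equation}\label{eq:contract}
\frac{d_+}{u-d}\le\frac{2d_+}u\le1-\frac\gamma2,\qquad
\frac{4d_+}{\chi(u)^2}\le1-\frac{\gamma^2}2 .
\end{equation}

Let $X$ be $\cP_d$, or a binomial variable with at most $N$ trials and success
probability $p$. Chernoff's bound is $\P(X\ge(1+a)d)\le\ee^{-dh(a)}$. As $h(a)/a$
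increases and $h(a)/a^2$ decreases, it gives
\begin{equation}\label{eq:tail}
\P\bigl(X\ge d+a(L-d)\bigr)\le(L/N)^{\min(a,a^2)}\qquad(a\ge0).
\end{equation}
In particular,
\begin{equation}\label{eq:tails}
\P(X\ge2L)\le L^2N^{-2},\qquad \P(X\ge L_0-2)\le LN^{-1+2\eps},\qquad
\P(X>d_+)\le LN^{-4\eps}.
\end{equation}

\subsection{Overview of proof}\label{sec:overview}

Call $x$ a \emph{hub} if $D_x\ge L_0$. There are $N^{o(1)}$ hubs, and their balls of
radius $r$ are disjoint trees.

\paragraph{Spectral gap.}
We first show that, once the hubs are removed, at most one eigenvalue exceeds
$\lambda_-$. Bounds of this type are proved in \cite{ADK19,TY,ADK24}. As in
\cite{ADK19}, we start from the positivity of the matrix $M=s+(D-1)/s-A$, the Bethe
Hessian of \cite{SKZ}. We then use the classical fact (see \cite{ST}) that $M$ is
inverted by the generating function of nonbacktracking walks. This is true on every
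graph, so nothing has to be pruned. Completing a square turns $M\ge0$ into $M\ge sP$ up
to small errors, where $P$ projects onto the vertices of moderately large degree. This
improvement is exactly what the gap requires.

\paragraph{Reduction to trees.}
Completing a second square shows that the eigenvalues above $\lambda_-$ are, with at
most one exception, those of the trees around the hubs. The error is negligible. The
exception is $\nu$, and we never have to locate it.

\paragraph{Intensity.}
The top eigenvalue of a tree is at least $\lambda$ exactly when
$\sum_ym_y\ge\lambda$, where $m_y$ is the Green function of the subtree at the child
$y$ of the root. The recursion for $m_y$ goes back to \cite{AAT}. In \cite{HM} a
recursion of this kind is expanded to obtain a formula for the eigenvalue. We instead
keep $\lambda$ deterministic. The $m_y$ are then independent and identically
distributed, so only their mean and variance have to be computed.

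\paragraph{Poisson statistics and localization.}
Planting one tree in $\G$ rarely affects the other hubs, which gives the Poisson law.
This is the coupling behind the Chen--Stein method \cite{BHJ}. For localization we need
a lower bound on the eigenvalue spacing. We obtain it from interlacing, as in the proof
of Minami's estimate in \cite{CGK}. That argument does not distinguish $\nu$ from the
other eigenvalues.

\section{Block diagonal approximation}\label{sec:block}

Define the vertex sets
\[
\cV=\{x: D_x\ge L_0\},\qquad \cU=\{x: D_x\ge d+L^{-1/8}(L-d)\}.
\]
The next two propositions are proved in Sections~\ref{sec:graph} and \ref{sec:gap},
respectively.

\begin{proposition}[Local structure]\label{prop:graph}
With high probability, all degrees are at most $2L$ and every vertex $x$ satisfies the
following.
\begin{enumerate}
\item[(i)] The ball $B_{3r}(x)$ spans at most one cycle.
\item[(ii)] It contains at most $2L^{1/4}$ vertices of $\cU$.
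\item[(iii)] If $x\in\cV$, it spans a tree, and its other vertices have degree at most
$d_+$ in $\G$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Spectral gap]\label{prop:gap}
With high probability there is a vector $\mathbf h$ such that
$\scal\bw{A\bw}\le\lambda_-\|\bw\|^2$ for all $\bw\perp\mathbf h$ that vanish on $\cV$.
\end{proposition}

\begin{definition}[Local eigenvalues]
A rooted tree $T$ of depth at most $r$ is \emph{admissible} if the degree of its root
lies in $[L_0,2L]$ and every other vertex has at most $d_+$ children. It then has
$|T|\le(2L)^{r+1}=N^{o(1)}$ vertices. Let $T^\circ$ be its set of vertices of depth less
than $r$, $A_T$ its adjacency matrix, and $\lambda(T)=\lambda_1(A_T)$.

An admissible tree with vertices in $[N]$ \emph{occurs} if the edges of $\G$ meeting
$T^\circ$ are exactly the edges of $T$. At most one tree with a given root $x$ occurs.
We set $\lambda(x)=\lambda(T)$ if $T$ does, and $\lambda(x)=-\infty$ if none does.
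\end{definition}

\begin{lemma}\label{lem:tree}
Let $T$ be admissible with root $x$, and let $\lambda\ge\lambda_-$. Starting from the
leaves, define
\begin{equation}\label{eq:cavity}
m_y=\Bigl(\lambda-\sum_{z\text{ child of }y}m_z\Bigr)^{-1}\quad(y\ne x),\qquad
\Delta=\lambda-\sum_{y\text{ child of }x}m_y .
\end{equation}
Define $\bv$ by $v_x=1$ and $v_y=m_yv_{\mathrm{parent}(y)}$. Then
$0<m_y\le2/\lambda$ and $(\lambda-A_T)\bv=\Delta\one_x$. Moreover, $\Delta$ has the
same sign as $\lambda-\lambda(T)$.
\end{lemma}

\begin{proof}
The bound on $m_y$ follows by induction, since $2d_+/\lambda\le\lambda/2$ by
\eqref{eq:contract}. The equation for $\bv$ restates \eqref{eq:cavity}. For the sign,
take its scalar product with the Perron vector of $T$ and use that both vectors are
positive.
\end{proof}

For $x$ with $\lambda(x)>-\infty$, let $\bv(x)\in\mathbb R^N$ be the vector of
Lemma~\ref{lem:tree} for the tree at $x$ and $\lambda=\max\{\lambda(x),\lambda_-\}$.

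\begin{proposition}[Block diagonal approximation]\label{prop:block}
There is a negligible $\omega$ such that the following holds with high probability.
\begin{enumerate}
\item[(i)] If $\lambda(x)\ge\lambda_-$, then $\|(A-\lambda(x))\bv(x)\|\le\omega$.
\item[(ii)] There is $\nu\in\spec(H)$ such that, for every $j$, the $j$th largest
element of $\spec(A)\setminus\{\sqrt d\,\nu\}$ and the $j$th largest of the numbers
$\lambda(x)$ differ by at most $\omega$, provided one of them is at least
$\lambda_-+1$.
\end{enumerate}
\end{proposition}

Here and in Section~\ref{sec:gap} we use that, for symmetric $M$,
\begin{equation}\label{eq:square}
\scal\bw{M\bw}=\scal{\bw-\bv}{M(\bw-\bv)}+\scal{2\bw-\bv}{M\bv}.
\end{equation}

\begin{proof}
By Proposition~\ref{prop:graph}, the trees that occur are the graphs $T_x$ spanned by
$B_r(x)$, $x\in\cV$, and the balls $B_{r+1}(x)$, $x\in\cV$, are disjoint trees. Thus
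$A\bv(x)=A_{T_x}\bv(x)+\mathbf e(x)$, where $\mathbf e(x)$ is supported on
$S_{r+1}(x)$. By Lemma~\ref{lem:tree} and \eqref{eq:contract},
\[
\|\mathbf e(x)\|^2\le2Ld_+^r(2/\lambda_-)^{2r}\le2L(1-\gamma^2/2)^r=:\omega^2 .
\]
This proves (i).

Let $\cW=\{x:\lambda(x)\ge\lambda_-\}$, and let $\bw$ be a unit vector orthogonal to
all $\bv(x)$, $x\in\cW$. Put $\bv=\sum_{x\in\cV}w_x\bv(x)$, so that $\bw-\bv$ vanishes
on $\cV$. We apply \eqref{eq:square} with $M=\lambda_--A$. The first term is
nonnegative if $\bw-\bv\perp\mathbf h$, which is one linear condition on $\bw$. The
second term equals
\[
\sum_{x\in\cW}w_x^2\,(\lambda(x)-\lambda_-)\|\bv(x)\|^2
+\sum_{x\in\cV\setminus\cW}w_x^2\,\Delta_x
-2\Bigl\langle\bw,\sum_{x\in\cV}w_x\mathbf e(x)\Bigr\rangle\ \ge\ -2\omega ,
\]
where $\Delta_x>0$ is the value of $\Delta$ for $T_x$ at $\lambda_-$.

Now extend the vectors $\bv(x)/\|\bv(x)\|$, $x\in\cW$, to an orthonormal basis. Since
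$\|\bv(x)\|\ge1$, we have shown that in this basis $A$ takes the form
\[
\begin{pmatrix}\operatorname{diag}(\lambda(x))_{x\in\cW}&\mathcal E^*\\
\mathcal E&X\end{pmatrix},\qquad
\|\mathcal E\|\le\omega,\qquad\lambda_2(X)\le\lambda_-+2\omega .
\]
By Weyl's inequality, dropping $\mathcal E$ moves each ordered eigenvalue by at most
$\omega$. Let $\sqrt d\,\nu$ be the eigenvalue of $A$ that moves to $\lambda_1(X)$.
This gives (ii).
\end{proof}

\section{Spectral gap -- proof of Proposition \ref{prop:gap}}\label{sec:gap}

Let $s=\sqrt{L_0-d}\asymp\sqrt L$ and $M=s+(D-1)/s-A$. The following consequence of
\cite{BBK} is derived in Appendix~\ref{app:IB}.

\begin{lemma}\label{lem:IB}
With high probability, $\scal\bw{M\bw}\ge-N^{-1/2}\|\bw\|^2$ for all $\bw\perp\one$.
\end{lemma}

We work on the events of Lemma~\ref{lem:IB} and Proposition~\ref{prop:graph}. Let
$(A_k)_{xy}$ be the number of nonbacktracking walks of length $k$ from $x$ to $y$. Then
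$A_0=1$, $A_1=A$, $AA_1=A_2+D$, and $AA_k=A_{k+1}+(D-1)A_{k-1}$ for $k\ge2$. For
$\Gamma=\sum_{k=0}^rs^{-k}A_k$ the product $M\Gamma$ therefore telescopes:
\begin{equation}\label{eq:telescope}
M\Gamma=s-s^{-1}-s^{-r}A_{r+1}+s^{-r-1}(D-1)A_r .
\end{equation}

Let $P$ be the coordinate projection onto $\cU$, and let $k\le r+1$. In a graph with at
most one cycle, a nonbacktracking walk is determined by its endpoints, its length, and
the direction, if any, in which it follows the cycle. So the entries of $A_k$ are at
most $3$, and the row sums of $A_kP$ are at most $6L^{1/4}$. In particular,
\begin{equation}\label{eq:PGP}
\|P\Gamma P-P\|\le6L^{1/4}\sum_{k\ge1}s^{-k}\lesssim L^{1/4}/s .
\end{equation}
Let $n_k$ be the number of nonbacktracking walks of length $k$ from a given vertex. At
most $6L^{1/4}$ of them end in $\cU$, and each of the others has at most $d_+$
extensions. Hence $n_{k+1}\le d_+n_k+12L^{5/4}$, and so $n_k\lesssim L^{5/4}d_+^k$.
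This bounds the column sums of $A_kP$. The Schur test and \eqref{eq:contract} give
\[
\|s^{-k}A_kP\|\le L\,(1-\gamma/2)^{k/2}.
\]
Thus $\|\Gamma P\|\le L^2$, and by \eqref{eq:telescope} the norm of
$M\Gamma P-(s-s^{-1})P$ is negligible.

Put $\mathbf h=(1-\Gamma P)^*\one$, let $\bw\perp\mathbf h$ be a unit vector, and let
$\bv=\Gamma P\bw$. Then $\bw-\bv\perp\one$. By \eqref{eq:square}, Lemma~\ref{lem:IB}
and \eqref{eq:PGP},
\[
\scal\bw{M\bw}\ge(s-s^{-1})\scal{2\bw-\Gamma P\bw}{P\bw}-o(1)
\ge s\|P\bw\|^2-O(L^{1/4}).
\]
If $\bw$ also vanishes on $\cV$, then $D_x\le d+s^2$ on its support. Off $\cU$ we have
$D_x\le d+L^{7/8}$. Hence $\scal\bw{D\bw}\le d+s^2\|P\bw\|^2+L^{7/8}$. The terms
containing $\|P\bw\|^2$ now cancel:
\[
\scal\bw{A\bw}\le s+\frac{\scal\bw{D\bw}}s-\scal\bw{M\bw}
\le s+\frac ds+O(L^{3/8})=\chi(L_0)+O(L^{3/8}).
\]
Since $L_0\le L-\eps L/2$, \eqref{eq:chi} and \eqref{eq:sizes} give
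$\lambda_--\chi(L_0)\gtrsim\gamma L^{2/5}\gg L^{3/8}$. \qed

\section{Intensity of the local eigenvalues}\label{sec:intensity}

Let $Z_x=R(\lambda(x))$, with $R(-\infty)=-\infty$. Let $\Sigma=\sum_x\delta_{Z_x}$,
regarded as a point process on $\mathbb R$, and let $\mu$ be its intensity measure. Set
\[
t_*=2\theta\log L,\qquad \eta=L^{-1/2}\gamma^{-4}(\log L)^2 .
\]

\begin{proposition}[Intensity]\label{prop:intensity}
We have $\rho(E_{-t_*})\ge L$ and $\rho(E_{t_*})\lesssim1/L$. If $t\ge-t_*$ and
$|t'-t|\le1/L$, then
\[
\mu(E_{t'})=\rho(E_t)\bigl(1+O(\eta\log^2L)\bigr)+O(1/L).
\]
\end{proposition}

The proof rests on two computations. We shall often use
$2^{-1/2}\le\theta\le\sqrt{L/d}$.

\begin{lemma}[Centring]\label{lem:centre}
Let $u_0=\frac{Ld}{(L-d)(L-2d)}$. If $|t|\le t_*+1$, then $t=R(\chi(u))$ for some $u$
satisfying
\[
u=L+u_0+t/\theta+O(\eta/\theta),\qquad |u-L|\lesssim(\log L)/\gamma .
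\]
In particular, $\chi(u)\ge\lambda_-+1$.
\end{lemma}

\begin{proof}
The definition of $\sigma$ reads $\sqrt d\,\sigma=L/\sqrt{L-dz}$, where $z$ is the
smaller root of $(d+1)z^2-(L+d)z+L$. Writing $z=1+y$, the equation becomes
$1-(L-d-2)y+(d+1)y^2=0$, so that $y=(L-d)^{-1}(1+O(1/L))$. Hence
\[
\sqrt d\,\sigma-\chi(L)=\frac{Ld}{2(L-d)^{5/2}}\bigl(1+O(1/L)\bigr)
=\chi'(L)\,u_0\bigl(1+O(1/L)\bigr).
\]
Since $u_0\lesssim1/(\gamma\fu)$, \eqref{eq:chi} gives, for $|u-L|\le\eps L$,
\[
\frac{R(\chi(u))}\theta=\frac{\chi(u)-\sqrt d\,\sigma}{\chi'(L)}
=u-L-u_0+O\Bigl(\frac{1+|u-L|^2}{\gamma L}\Bigr).
\]
The claim follows.
\end{proof}

Let $\mathbb T_n$ be the random tree of depth at most $r$ whose root has $n$ children,
and whose vertices of depth $1,\dots,r-1$ have independent numbers of children
distributed as $K=\min\{\cP_d,d_+\}$. For a random variable $Y$ we write
$\|Y\|_\ell=(\E|Y|^\ell)^{1/\ell}$.

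\begin{lemma}[Mean and variance]\label{lem:moments}
Let $|u-L|\le\eps L/4$, $\lambda=\chi(u)$, $s=\sqrt{u-d}$ and $b=\sqrt d/L$. For a
child $y$ of the root of $\mathbb T_n$, let $Y=sm_y-1$. Then
$\|Y\|_\ell\lesssim\ell b/\gamma$ for all $\ell\ge1$, and
\[
\E Y=\frac d{(u-d)(u-2d)}+O(b^3\gamma^{-4}),\qquad
\sqrt{\Var Y}=\frac{\sqrt d}{u-d}+O(b^2\gamma^{-3}).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:tails}, $\|K-\cP_d\|_2$ is negligible. Also
$\|K-d\|_\ell\le\|\cP_d-d\|_\ell\lesssim\ell\sqrt d$. Let $Y_j$ be the value of
$sm_y-1$ at a vertex of depth $r-j$, so that $|Y_0|\le1$ and $Y=Y_{r-1}$. Since
$\lambda=s+d/s$, the recursion \eqref{eq:cavity} becomes
\begin{equation}\label{eq:XY}
Y_{j+1}=X_{j+1}(1+Y_{j+1}),\qquad
X_{j+1}=\frac1{s^2}\Bigl(K-d+\sum_{i=1}^KY_{j,i}\Bigr),
\end{equation}
where the $Y_{j,i}$ are independent copies of $Y_j$, independent of $K$.

By Lemma~\ref{lem:tree}, $0<1+Y_{j+1}\le2s/\lambda=2s^2/u$. Therefore
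\[
\|Y_{j+1}\|_\ell\le\frac2u\bigl(C\ell\sqrt d+d_+\|Y_j\|_\ell\bigr)
\le C\ell b+(1-\gamma/2)\|Y_j\|_\ell .
\]
For $j\ge r/4$ this gives $\|Y_j\|_\ell+\|X_{j+1}\|_\ell\lesssim\ell b/\gamma$.

Taking expectations in \eqref{eq:XY} yields, up to a negligible error,
\begin{equation}\label{eq:mean}
\E Y_{j+1}=\frac d{s^2}\,\E Y_j+\E[X_{j+1}Y_{j+1}],\qquad\text{where}\quad
\frac d{s^2}\le1-\frac\gamma2 .
\end{equation}
So $|\E Y_j|\lesssim b^2\gamma^{-3}$ for $j\ge r/2$. For such $j$, using $db^2\le1$,
\[
\E\Bigl(\sum_{i=1}^KY_{j,i}\Bigr)^2=\E K\,\Var Y_j+\E K^2\,(\E Y_j)^2
\lesssim db^2\gamma^{-6}.
\]
Also $\|Y_{j+1}-X_{j+1}\|_2=\|X_{j+1}Y_{j+1}\|_2\lesssim b^2\gamma^{-2}$. Thus both
$X_{j+1}$ and $Y_{j+1}$ are within $O(b^2\gamma^{-3})$ of $(K-d)/s^2$ in the norm
$\|\cdot\|_2$. This gives the variance. As $b\le L^{-1/2}\ll\gamma^3$, it also gives
$\E[X_{j+1}Y_{j+1}]=d/s^4+O(b^3\gamma^{-3})$. Inserting this into \eqref{eq:mean} and
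iterating from $j=\lceil r/2\rceil$ gives the mean.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:intensity}]
\emph{Step 1: passage to the Galton--Watson tree.}
An admissible tree $T$ with $k$ vertices in $[N]$ occurs with probability
$\pi_T=p^{k-1}(1-p)^{N|T^\circ|+O(k^2)}$. If it has $a$ root-preserving automorphisms,
its isomorphism class has $N(N-1)\cdots(N-k+1)/a$ labellings. The same class has
probability $d^{k-1}\ee^{-d|T^\circ|}/a$ for the Galton--Watson tree $\mathbb T$ with
offspring law $\cP_d$, stopped at depth $r$. Hence, for every set $\mathcal A$ of
admissible classes,
\begin{equation}\label{eq:GW}
\sum_{T\in\mathcal A}\pi_T=N\,\P(\mathbb T\in\mathcal A)\bigl(1+O(N^{-1/2})\bigr).
\end{equation}

Suppose that $|t|\le t_*$, and let $u$ be given by Lemma~\ref{lem:centre} with
$R(\chi(u))=t'$. Given that its root has degree $n\le2L$, the tree $\mathbb T$ can be
coupled to agree with $\mathbb T_n$ except with probability $(2L)^{r+1}LN^{-4\eps}$.
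Since $N\P(\cP_d\ge L_0)\le LN^{2\eps}$, we obtain, up to a negligible error,
\begin{equation}\label{eq:mu}
\mu(E_{t'})=\bigl(1+O(N^{-1/2})\bigr)\sum_{L_0\le n\le2L}N\P(\cP_d=n)\,Q_n,\qquad
Q_n=\P\bigl(\lambda(\mathbb T_n)\ge\chi(u)\bigr).
\end{equation}
By Stirling's formula, $\P(\cP_d=n)=\ee^{-df(n/d)}(1+O(1/n))$. The function
$n\mapsto dh(n/d-1)$ has slope $\log\fu$ at $L$ and second derivative $1/n>0$. So
\begin{equation}\label{eq:stirling}
N\P(\cP_d=n)\lesssim\fu^{L-n},\qquad
N\P(\cP_d=n)=\fu^{L-n}\bigl(1+O(\eta)\bigr)\quad\text{if }|n-L|\lesssim\log L .
\end{equation}

\emph{Step 2: a sum of independent variables.}
By Lemma~\ref{lem:tree}, $Q_n$ is the probability that the sum of $n$ independent
copies of $1+Y$ is at least $s\chi(u)=u$. Let $W_n$ be that sum, normalized to have
mean zero and variance one. Then
\[
Q_n=\P(W_n\ge z_n'),\qquad z_n'=\frac{u-n(1+\E Y)}{\sqrt{n\Var Y}} .
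\]
Lemmas~\ref{lem:centre} and \ref{lem:moments}, with $\theta Lb^3\le L^{-1/2}$ and
$b\le L^{-1/2}$, give
\[
L\,\E Y=u_0+O(\eta/\theta),\qquad \sqrt{L\Var Y}=\theta^{-1}(1+O(\eta)).
\]
Put $z_n=t+\theta(L-n)$, the argument of $G$ in \eqref{eq:rho}. The numerator of $z_n'$,
multiplied by $\theta$, equals $z_n+(z_n-t)\E Y+O(\eta)$. Since
$|\E Y|\lesssim1/(\gamma L)$, we conclude that
\begin{equation}\label{eq:z}
z_n'=\sqrt{L/n}\,\bigl(z_n+O(\eta(1+|z_n|))\bigr).
\end{equation}
Cram\'er's estimate, Lemma~\ref{lem:cramer}, applies to $W_n$ with $B\asymp1/\gamma$.

\emph{Step 3: summation over $n$.}
Consider first the \emph{main terms}, for which $-3\theta\log L\le z_n\le3\log L$.
They have $|n-L|\lesssim\log L$, so the factor $\sqrt{L/n}$ in \eqref{eq:z} can be
dropped. The derivative of $\log G(z)$ is $O(1+z)$ for $z\ge0$ and $O(\ee^{-z^2/2})$
for $z\le0$. Hence Lemma~\ref{lem:cramer} gives $Q_n=G(z_n)(1+O(\eta\log^2L))$. By
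\eqref{eq:stirling}, the main terms of \eqref{eq:mu} and \eqref{eq:rho} agree to the
required precision.

For the other terms, write $\fu^{L-n}=\fu^{-t/\theta}\fu^{z_n/\theta}$. Since
$\theta=2\sinh(\frac12\log\fu)\ge\log\fu$, we have $\fu^{z/\theta}\le\ee^z$ for
$z\ge0$. Keeping in \eqref{eq:rho} only the term with $-\theta<z_n\le0$, or using
$G(z)\lesssim\min\{1,\ee^{-2z}\}$ in all terms, we find
\begin{equation}\label{eq:rhosize}
\tfrac12\,\fu^{-t/\theta-1}\le\rho(E_t)\lesssim\fu^{-t/\theta}.
\end{equation}
In both \eqref{eq:mu} and \eqref{eq:rho}, the terms with $z_n<-3\theta\log L$
contribute $O(\fu^{-t/\theta-3\log L})$. If $z_n>3\log L$, then $z_n'\ge\frac23z_n$ by
\eqref{eq:z}, so $Q_n\le\ee^{-3z_n'}\E\ee^{3W_n}\lesssim\ee^{-2z_n}$. These terms
contribute $O(\fu^{-t/\theta}L^{-3})$ to either sum. As $2\le\fu\le L$, both
contributions are $O(\rho(E_t)/L)$ by \eqref{eq:rhosize}.

This proves the formula for $|t|\le t_*$. The bounds on $\rho(E_{\pm t_*})$ follow from
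\eqref{eq:rhosize}. For $t>t_*$, both $\mu(E_{t'})$ and $\rho(E_t)$ are $O(1/L)$ by
monotonicity.
\end{proof}

\section{Eigenvalue process at the edge -- proof of Theorem \ref{thm:poisson}}
\label{sec:poisson}

We use the following bound here and in the next section. If $S$ is a deterministic set
of $N^{o(1)}$ vertices and $y\notin S$, then
\begin{equation}\label{eq:near}
\P\bigl(D_y\ge L_0-1,\ \dist(y,S)\le r\bigr)\le N^{-2+o(1)}.
\end{equation}
Indeed, the expected number of paths of length at most $r$ from $y$ to $S$ is at most
$r|S|d^r/N$. Given such a path, $y$ needs $L_0-2$ further neighbours, and
\eqref{eq:tails} applies.

\begin{lemma}[Poisson approximation]\label{lem:poisson}
Fix $n$, and let $I_1,\dots,I_n$ be disjoint intervals with $\mu(I_j)\le\log N$. The
law of $(\Sigma(I_j))_{j\le n}$ is within $o(1)$, in total variation, of that of
independent Poisson variables with means $\mu(I_j)$. This holds uniformly in the
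intervals.
\end{lemma}

\begin{proof}
Let $T$ be admissible with root $x$. Obtain $\G^T$ from $\G$ by deleting all edges
meeting $T^\circ$ and inserting the edges of $T$. Then $\G^T$ has the law of $\G$
conditioned on the occurrence of $T$.

By \eqref{eq:near} and \eqref{eq:tails}, with probability $1-N^{-1+o(1)}$ no vertex of
degree at least $L_0-1$ lies within distance $r$ of $T$ in $\G$. On this event
$Z_x(\G)=-\infty$, and $Z_y(\G^T)=Z_y(\G)$ for all $y\ne x$. Indeed, if $D_y<L_0-1$,
then $y$ is a hub in neither graph. If $\dist(y,T)>r$, then no altered edge meets
$B_{r-1}(y)$.

For real $\vartheta_1,\dots,\vartheta_n$, let $\psi$ be the function equal to
$\ee^{\mathrm i\vartheta_j}-1$ on $I_j$ and to $0$ elsewhere. For $0\le z\le1$, set
$\varphi(z)=\E\prod_y(1+z\psi(Z_y))$. Each factor has modulus at most one, and
$\sum_T\pi_T\le N^{o(1)}$ by \eqref{eq:tails}. Therefore
\[
\varphi'(z)=\sum_T\pi_T\,\psi\bigl(R(\lambda(T))\bigr)\,
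\E\prod_{y\ne\mathrm{root}(T)}\bigl(1+z\psi(Z_y(\G^T))\bigr)
=\varphi(z)\int\psi\,\mathrm d\mu+O(N^{-1/2}).
\]
Since $\varphi(0)=1$ and $\operatorname{Re}\psi\le0$, we get
$\varphi(1)=\exp(\int\psi\,\mathrm d\mu)+O(N^{-1/2})$. So the characteristic functions
of the two laws differ by $O(N^{-1/2})$. By Fourier inversion, so do their point
probabilities. The Poisson law has mass $1-o(1)$ on $[0,\log^2N]^n$, and the claim
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
By Proposition~\ref{prop:intensity}, $\kappa\le t_*$. Take $\nu$ from
Proposition~\ref{prop:block}, choosing it arbitrarily outside the event considered
there, and put $\Phi'=\Phi-\delta_{d\tau(\nu-\sigma)}$. The slope of $R$ is
$O(L/\gamma)$ by \eqref{eq:chi}, and $\omega$ is negligible. By
Proposition~\ref{prop:block} and Lemma~\ref{lem:centre}, with high probability
\[
\Sigma(E_{t+1/L})\le\Phi'(E_t)\le\Sigma(E_{t-1/L})\qquad\text{for all }t\ge-\kappa .
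\]
By \eqref{eq:sizes}, $\cK\eta\log^2L\le(\log N)^{-\xi+o(1)}$. So
Proposition~\ref{prop:intensity} gives $\mu(E_{t\pm1/L})=\rho(E_t)+o(1)$, uniformly in
$t\ge-\kappa$.

Fix $n$, and let $t_1,\dots,t_n\ge-\kappa$. The total variation distance between two
Poisson laws is at most the difference of their means. By Lemma~\ref{lem:poisson}, for
either sign, $(\Sigma(E_{t_i\pm1/L}))_{i\le n}$ is therefore within $o(1)$ of
$(\Psi(E_{t_i}))_{i\le n}$ in total variation. The events defining $\mathcal D_\kappa$
are monotone, so the $n$th term of $\mathcal D_\kappa(\Phi',\Psi)$ tends to zero.
Dominated convergence concludes the proof.
\end{proof}

\section{Eigenvector localization -- proof of Theorem \ref{thm:loc}}\label{sec:loc}

Let $k=\lfloor(\log N)^{1/4-3\xi}\rfloor$, and define $t_0\in[-t_*,t_*]$ by
$\rho(E_{t_0})=2k$. By Theorem~\ref{thm:poisson} with $\cK=2k$, with high probability
$R(\lambda_{k+2}(A))\ge t_0$.

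\begin{lemma}[Level spacing]\label{lem:spacing}
With high probability, $\lambda_j(A)-\lambda_{j+1}(A)\ge L^{-3}$ for all $j\le k+1$.
\end{lemma}

\begin{proof}
Let $A^{(x)}$ be $A$ with row and column $x$ removed. Suppose that the $j$th gap is
smaller than $L^{-3}$. By Proposition~\ref{prop:block}, one of its endpoints is within
$\omega$ of some $\lambda(x)$. By interlacing, $\lambda_j(A^{(x)})$ lies between the
endpoints. So it suffices to show that, with high probability, no $x$ and $j\le k+1$
satisfy
\begin{equation}\label{eq:resonance}
Z_x\ge t_0-1/L,\qquad \bigl|Z_x-R(\lambda_j(A^{(x)}))\bigr|\le1/L .
\end{equation}

Partition $E_{t_0-1/L}$ into $O(L^2)$ intervals of length $1/L$ and a half-line
contained in $E_{t_*}$. By Proposition~\ref{prop:intensity}, each piece $I$ has
$\mu(I)\lesssim k\eta\log^2L$. Let $F_I=N\,\P(Z_1\in I\mid A^{(1)})$, so that
$\E F_I=\mu(I)$. We show that $F_I$ is concentrated.

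Obtain $\G'$ from $\G$ by resampling the edges at the vertex $1$. Then
\[
\E F_I^2=N^2\sum_T\pi_T\,\P\bigl(Z_1(\G')\in I\mid T\text{ occurs in }\G\bigr),
\]
where $T$ has root $1$ and $R(\lambda(T))\in I$. The conditioning acts on $\G'$ by
planting $T$ as in Lemma~\ref{lem:poisson}, except that the edges at $1$ are left
alone. This changes $Z_1(\G')$ only if $1$ is a hub of $\G'$ within distance $r$ of
$T\setminus\{1\}$. By \eqref{eq:near}, the conditional probability is at most
$\mu(I)/N+N^{-2+o(1)}$. Hence $\Var F_I\le N^{-1+o(1)}$, and
\[
\E\max_IF_I\le\max_I\mu(I)+\sum_I\sqrt{\Var F_I}\lesssim k\eta\log^2L .
\]

Given $A^{(x)}$ and $j$, condition \eqref{eq:resonance} confines $Z_x$ to three pieces.
By a union bound over $x$ and $j$, the probability of \eqref{eq:resonance} is at most
$3(k+1)\,\E\max_IF_I\le(\log N)^{-2\xi+o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
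We first bound the spheres around the hubs. Let $n_j=2L(d+\sqrt d)^{j-1}$. If
generation $j$ of the Galton--Watson tree has at most $n_j$ vertices, then by
Chernoff's bound the next generation has more than $n_{j+1}$ with probability at most
$\exp(-dn_jh(d^{-1/2}))\le\ee^{-L/2}$. By \eqref{eq:GW} and \eqref{eq:tails}, the
expected number of occurring trees in which some generation $j\le r$ exceeds $n_j$ is
$O(LN^{2\eps}r\,\ee^{-L/2})=o(1)$. So, with high probability, $|S_j(x)|\le n_j$ for all
hubs $x$ and $1\le j\le r$.

Let $\bw$ be as in the theorem. Its eigenvalue for $A$ is within $\omega$ of some
$\lambda(x)$ with $Z_x\ge-t_*-1$. By Lemma~\ref{lem:spacing}, it is at distance at
least $L^{-3}$ from the other eigenvalues. Proposition~\ref{prop:block}(i) and the
spectral theorem give, for a suitable sign,
\[
\bigl\|\bw\pm\bv(x)/\|\bv(x)\|\bigr\|\lesssim L^3\omega\lesssim\ee^{-(\log N)^c}.
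\]
By \eqref{eq:chi}, $\lambda(x)\ge\sqrt d\,\sigma\,(1-O(L^{-1}\log L))$. Hence
$2\sqrt{d+\sqrt d}/\lambda(x)\le q$ if the constant $C$ in $q$ is large enough. We have
$q<1$, because $\sigma\ge\chi(L)/\sqrt d=2/\sqrt{1-\gamma^2}$, and either
$d\ge\sqrt L$ and $d^{-1/2}\ll\gamma^2$, or $d<\sqrt L$ and $\sigma\gg1$. Finally,
$\|\bv(x)\|\ge1$, and Lemma~\ref{lem:tree} gives
\[
\|\bv(x)|_{B_i(x)^c}\|^2\le\sum_{j=i+1}^rn_j\Bigl(\frac2{\lambda(x)}\Bigr)^{2j}
\le\frac{8L}{\lambda(x)^2}\sum_{j\ge i}q^{2j}\lesssim\frac{q^{2i}}{1-q}.\qedhere
\]
\end{proof}

\section{Local graph structure -- proof of Proposition \ref{prop:graph}}
\label{sec:graph}

The bound on the maximal degree follows from \eqref{eq:tails}. The three other claims
come from a single inequality. Let $a(n)=\min\{1,(n-d)_+/(L-d)\}$. For a graph $F$ with
vertex set $S$, let $c(F)=|E(F)|-|S|+1$. We show that, with high probability, every
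subgraph $F$ of $\G$ with $1\le|S|\le L^{1/3}$ satisfies
\begin{equation}\label{eq:budget}
c(F)+\sum_{x\in S}a(D_x)^2\le1+\eps .
\end{equation}

Fix $F$ with $k$ vertices, and let $D_x'$ be the number of neighbours of $x$ outside
$S$. These variables, for $x\in S$, are independent of each other and of the edges
inside $S$. By \eqref{eq:tail},
\[
\E N^{a(D_x')^2}\le\sum_{n=0}^{\lceil L\rceil}\P(D_x'\ge n)\,N^{a(n)^2}\le2L^2 .
\]
There are at most $N^k2^{k^2}$ graphs $F$ with $k$ vertices, and
$p^{|E(F)|}N^{c(F)}\le d^{k^2}N^{1-k}$. Hence
\[
\E\sum_{F\subset\G}N^{c(F)+\sum_{x\in S}a(D_x')^2}
\le N\sum_{k\le L^{1/3}}(2d)^{k^2}(2L^2)^k\le N\exp(CL^{2/3}\log L).
\]
By Markov's inequality and \eqref{eq:sizes}, with high probability all the exponents on
the left are at most $1+O(L^{-1/3}\log L)$. Since $0\le D_x-D_x'\le k$, replacing
$D_x'$ with $D_x$ changes them by $O(k^2/L)=O(L^{-1/3})$. This proves
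\eqref{eq:budget}.

Now fix a breadth-first spanning tree of $B_{3r}(x)$. Choose at most $2L^{1/4}+1$
vertices of the ball and at most two edges of the ball outside this tree, and join them
to $x$ along the tree. The resulting graph $F$ has $O(rL^{1/4})\ll L^{1/3}$ vertices,
and $c(F)$ is the number of chosen edges. So \eqref{eq:budget} gives (i). It gives (ii)
because $a(D_y)^2\ge L^{-1/4}$ for $y\in\cU$. If $x\in\cV$, then
$a(D_x)^2\ge1-2\eps$. This forces $c(F)=0$ and $a(D_y)^2\le3\eps$ for $y\ne x$, which
gives (iii). \qed

\appendix

\section{Positivity of the Bethe Hessian -- proof of Lemma \ref{lem:IB}}\label{app:IB}

Let $W$ be a real symmetric $N\times N$ matrix. Its nonbacktracking matrix $B$ is
indexed by $[N]^2$. The entry $B_{(x,y),(x',y')}$ equals $W_{x'y'}$ if $y=x'$ and
$x\ne y'$, and is zero otherwise. We quote two results.

\begin{enumerate}
\item[(a)] \cite[Lemma 4.1]{BBK}. A number $z>\max_{x,y}|W_{xy}|$ is an eigenvalue of
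$B$ if and only if the matrix $\mathcal M(z)$ is singular, where
\[
\mathcal M(z)_{xy}=\delta_{xy}\Bigl(1+\sum_{x'}\frac{W_{xx'}^2}{z^2-W_{xx'}^2}\Bigr)
-\frac{zW_{xy}}{z^2-W_{xy}^2}.
\]
\item[(b)] \cite[Theorem 2.5]{BBK}. Suppose that the entries $(W_{xy})_{x\le y}$ are
independent and centred, with $\E W_{xy}^2\le1/N$ and $|W_{xy}|\le1/Q$, where
$1\le Q\le N^{1/10}$. Then, for $z\ge1$, the spectral radius of $B$ is at least $z$
with probability at most $CN^{3-cQ\log z}$, where $C$ and $c$ are universal.
\end{enumerate}

Take $W=(A-\E A)/\sqrt d$, $Q=\sqrt d$ and $z=s/\sqrt d$. Then $Q\log z\to\infty$: it
is $\gtrsim L^{1/4}\gamma$ if $d\ge\sqrt L$, and $\gtrsim\log L$ otherwise. So, with
high probability, $\mathcal M$ is invertible on $[z,\infty)$. As $\mathcal M$ is
symmetric and tends to the identity at infinity, $\mathcal M(z)$ is positive definite.

Suppose also that all degrees are at most $2L$, and let $p'=p(s^2-1)/(s^2-p^2)$. The
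entries of $(s-s^{-1})\mathcal M(z)$ are $-A_{xy}+p'+O(pA_{xy})$ off the diagonal and
$s+(D_x-1)/s+O(Lp)$ on it. This matrix therefore differs from $M+p'\one\one^*$ by
$O(Lp)\ll N^{-1/2}$ in norm, and the lemma follows. \qed

\section{Cram\'er's estimate}

The following estimate is classical; see \cite[Chapter XVI]{Fe}. We include the usual
tilting proof because the law of our summands depends on $N$.

\begin{lemma}\label{lem:cramer}
Let $V_1,\dots,V_n$ be independent and identically distributed, with mean $0$, variance
$1$, and $\|V_1\|_\ell\le B\ell$ for all $\ell\ge1$. Put $W=n^{-1/2}\sum_iV_i$ and, for
$z\in\mathbb R$, $\delta=(1+z_+)^3B^3/\sqrt n$. If $\delta\le c$, then
$\P(W\ge z)=G(z)(1+O(\delta))$. If moreover $z\ge0$, then
$\E\ee^{zW}=\ee^{z^2/2}(1+O(\delta))$.
\end{lemma}

\begin{proof}
For $z\le0$ this is the Berry--Esseen theorem. Let $z>0$ and $y=z/\sqrt n$. Since $yB$
is small, $\E|V_1|^3\ee^{y|V_1|}\lesssim B^3$. By Taylor expansion,
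$\E\ee^{yV_1}=1+y^2/2+O(y^3B^3)$, which gives the formula for $\E\ee^{zW}$.

Under the probability measure $\widetilde\P$ with density proportional to $\ee^{zW}$,
the $V_i$ are again independent. They have mean $y+O(y^2B^3)$, variance $1+O(yB^3)$ and
third absolute moment $O(B^3)$. By the Berry--Esseen theorem, the distribution function
of $W-z$ under $\widetilde\P$ is within $O(\delta/(1+z))$ of the standard Gaussian one.
The function $\phi$ equal to $\ee^{-zw}$ for $w\ge0$ and to $0$ for $w<0$ has total
variation $2$, and its Gaussian mean is $\ee^{z^2/2}G(z)\asymp1/(1+z)$. Hence
\[
\P(W\ge z)=\ee^{-z^2}\,\E\ee^{zW}\;\widetilde\E\,\phi(W-z)=G(z)(1+O(\delta)).\qedhere
\]
\end{proof}

\end{document}
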